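\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A finite criterion for the absence of higher spin currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
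A generic unitary two-dimensional conformal field theory with $c>1$ is expected to have no conserved currents besides those built from its stress tensor. This is a condition on infinitely many spins, whereas perturbative and numerical methods only reach finitely many.

We prove that finitely many spins are enough, provided that $c>25$ and that the theory has a primary field of left weight $0<h<\frac{c-1}{32}$. There is a number $S$, locally bounded in $c$ and $h$, such that a theory with no extra currents of spin at most $S$ has no extra currents at all. In particular, such a theory is irrational. Conversely, a first extra current of large spin forces a gap in the spectrum, of the same size as the gap in Selberg's $3/16$ theorem. The proof uses the action of the semigroup of annuli to compare correlation functions along different cuts of the sphere.
\end{abstract}

\setcounter{tocdepth}{1}
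\tableofcontents

\section{Introduction}

The holomorphic fields, or \emph{currents}, of a unitary two-dimensional conformal field theory (CFT) form a unitary vertex operator algebra $V=\bigoplus_{s\ge0}V_s$, graded by spin. The stress tensor generates a Virasoro subalgebra $V^\vir\subseteq V$, of some central charge $c$. Let $V^\perp$ be its orthogonal complement.

\begin{defn}
An \emph{extra current} is a non-zero homogeneous element of $V^\perp$. The \emph{minimal weight} of $V$ is the smallest spin of an extra current, and is $\infty$ if $V=V^\vir$.
\end{defn}

It is widely expected that a generic CFT with discrete spectrum and $c>1$ has no extra currents (see e.g.\ \cite{Mazac}). To our knowledge, this has not been established for a single modular invariant theory. There are several candidates, such as coupled Potts models \cite{KPV} and the coupled minimal models of Antunes and Behan \cite{AB1,AB2}. For the latter, perturbation theory excludes extra currents up to spin $10$. But at a fixed value of the coupling, perturbation theory is only reliable for a bounded range of spins.

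A bounded range of spins can be misleading. The chiral algebra of a free boson on a circle is the Heisenberg algebra for generic radius, but for a dense set of radii it acquires new generators, whose spins are arbitrarily large. Such a theory is rational, and no approximate knowledge of its low-lying spectrum will reveal this.

Our main result says that, in the presence of one light field, the Virasoro algebra does not behave in this way. The notion of CFT that we use (Definition~\ref{def:CFT}) involves only unitarity and crossing symmetry on the sphere.

\begin{thm}\label{thm:A}
For every compact set $K\subset(25,\infty)$ and every $\varepsilon>0$, there is a number $S$ with the following property. Consider a unitary CFT with left central charge $c\in K$ which contains a Virasoro primary of left weight
\[
0<h\le \tfrac{c-1}{32}-\varepsilon .
\]
If it has no extra currents of spin at most $S$, then it has no extra currents.
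\end{thm}

The Virasoro algebra is not rational for $c>1$. So every rational theory satisfying the assumptions on $c$ and $h$ has an extra current of spin at most $S$. Moreover, the uniformity of $S$ allows one to exchange the limits of large spin and weak coupling:

\begin{cor}\label{cor:limit}
Consider a sequence of unitary CFTs with central charges $c_m\to c>25$, containing primaries of left weights $0<h_m\to h<\frac{c-1}{32}$. Suppose that for each $s$, only finitely many of these theories have an extra current of spin $s$. Then only finitely many of them have any extra current.
\end{cor}

Theorem~\ref{thm:A} is deduced from a statement about vertex operator algebras. The full theory enters only through a positivity property of one four-point function, which we call crossing positivity (Definition~\ref{def:CP}).

\begin{thm}\label{thm:B}
Let $(c,h)$ range over a compact subset of $\{c>25,\ 0<h<\frac{c-1}{32}\}$. Then the minimal weight is bounded among all unitary vertex operator algebras $V\neq V^\vir$ of central charge $c$ that have a unitary module containing a crossing positive primary of weight $h$.
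\end{thm}

Write $c=1+6Q^2$ and $h=\alpha(Q-\alpha)$. The ratio $h/Q^2$ is analogous to a Laplace eigenvalue on a hyperbolic surface, with the threshold $\frac{c-1}{24}$ of the Liouville spectrum corresponding to $1/4$. Our threshold $\frac{c-1}{32}$ corresponds to Selberg's $3/16$.

The closest earlier result that we know of is due to Afkhami-Jeddi, Colville, Hartman, Maloney and Perlmutter \cite{ACHMP}. They used Kac matrices to exclude light primaries in theories with $\mathcal W_N$ symmetry and $c>N-1$; for $\mathcal W_3$ their bound is $h\ge\frac{c-2}{32}$. That method requires the commutation relations of the algebra. In Theorem~\ref{thm:B}, nothing is assumed about generators or relations.

Here is the idea of the proof. Let $W$ be a lightest extra current, of large spin $P^2$, and let $O$ be the light primary. The two-point function $F(\theta)$ of $O$ in the state $W$ is symmetric under $\theta\mapsto2\pi-\theta$. The Virasoro vacuum block contributes roughly $e^{-2\alpha\theta P}$ to it, which is not symmetric. So the extra currents must repair the symmetry near $\theta=\pi$. We show that their total contribution there is at most about $e^{-\pi QP/2}$, which is too small if $\alpha<Q/4$.

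The difficulty is that a careless choice of cut in the Cauchy--Schwarz inequality costs a factor $e^{CP^2}$. We choose our cuts using the semigroup of annuli and its representations, as developed by Henriques and Tener \cite{HT1,HT2}. Cutting arguments of this kind have recently led to the equivalence of conformal nets and unitary vertex operator algebras \cite{HT3,HT4,WY}.

The asymmetry of the vacuum block is well known at large $c$ \cite{FKW,ABGH}, and the exponent $2\alpha$ is the one suggested by the fusion kernel \cite{CGMP}. Our strategy was inspired by the spectral gap arguments of Sarnak--Xue \cite{SX} and \.Zuk \cite{Zuk}. Other borrowed ideas are credited where they appear.

We do not construct a CFT without extra currents, and we do not compute $S$. In the appendix we apply Corollary~\ref{cor:limit} to $N\ge26$ coupled minimal models. That application is conditional on the existence of those theories, and on the validity of first order perturbation theory at each fixed spin. Two natural extensions remain open:

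\begin{conj}
Theorem~\ref{thm:A} holds for all compact sets $K\subset(1,\infty)$.
\end{conj}

\begin{conj}
Theorem~\ref{thm:A} holds without the assumption of a light primary.
\end{conj}

The first would follow from extending Proposition~\ref{prop:vac}, a statement about the Virasoro algebra alone, to $1<c\le25$.

\section{Annuli and two-point vectors}

Inner products are antilinear in the first variable. Unitary vertex operator algebras are as in \cite{CKLW}, with $V_0=\bbC\Omega$. The word \emph{primary} refers to the left Virasoro algebra. Superscripts $\vir$ and $\perp$ denote components in $V^\vir$ and $V^\perp$; the corresponding projections commute with all the $L_n$.

\subsection{The action of annuli}

By \cite[Thm.~A]{HT2}, every unitary positive energy representation of the Virasoro algebra integrates to a holomorphic $*$-representation, by bounded operators, of a central extension of the semigroup of annuli $\Ann$. The extension depends only on $c$. Two kinds of annuli are relevant to us.

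Diffeomorphisms $\gamma$ of the circle act by the usual unitaries $U(\gamma)$. For a smooth function $k=\sum k_ne^{in\varphi}$, write $[k]=k_0$ for its mean, and $T(k)=\sum k_nL_n$. If $k>0$ and $\gamma'=1/(k\,[1/k])$, the transformation law of the stress tensor gives
\begin{equation}\label{eq:QEI}
U(\gamma)\,T(k)\,U(\gamma)^*=[1/k]^{-1}L_0+c\,e(k),
\end{equation}
where the real number $e(k)$ depends only on $k$, and does so continuously \cite{FH}.

A univalent map $f:\bbD\to\bbD$ with $f(0)=0$ defines the annulus $A_f=\bbD\setminus f(\mathring\bbD)$. This is a time-ordered exponential of vector fields spanned by the $L_n=x^{n+1}\partial_x$ with $n\ge0$. So it acts by a multiple of the usual change of coordinates operator $R(f)$, and the multiple does not depend on the representation. On finite energy vectors, $R(f)$ is defined for any germ of a coordinate $f$.

\subsection{Two-point vectors}

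Let $X$ be a unit primary of weight $d$ in a unitary $V$-module. Define $\Phi_X(u,v)\in\prod_nV_n$ by
\[
\ip{\Phi_X(\bar u,\bar v),a}=\big\langle X,\,Y\big((v-u)^{L_0}e^{vL_1}a,1\big)X\big\rangle\qquad(a\in V).
\]
The right hand side is the three-point function of $a$ at $0$ with $X$ and its conjugate at $1/u$ and $1/v$, divided by the two-point function. The weight $n$ component of $\Phi_X(u,v)$ is a homogeneous polynomial of degree $n$, and the weight zero component is $\Omega$. The Virasoro Ward identities of the three-point function read
\begin{equation}\label{eq:ward}
L_n\Phi_X=\Big(u^{n+1}\partial_u+v^{n+1}\partial_v+d(n+1)(u^n+v^n)-2d\,\frac{u^{n+1}-v^{n+1}}{u-v}\Big)\Phi_X
\end{equation}
for $n\ge-1$. They integrate to
\begin{equation}\label{eq:cov}
R(f)\Phi_X(u,v)=D_f(u,v)^d\,\Phi_X(f(u),f(v)),\qquad D_f(u,v)=\frac{f'(u)f'(v)(u-v)^2}{(f(u)-f(v))^2}.
\end{equation}
By \eqref{eq:ward}, the component $\Phi^\vir_X$ depends only on $c$ and $d$, and is polynomial in $d$ in each weight. We denote it $\Phi^\vir_d$, and allow $d\in\bbC$.

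The cases $n=0,\pm1$ of \eqref{eq:ward} show that the pairing of two such vectors is a power series in the cross-ratio:
\begin{equation}\label{eq:G}
\ip{\Phi_X(\bar u',\bar v'),\Phi_{X'}(u,v)}=G_{XX'}\bigg(\frac{(u-v)(u'-v')}{(1-uv')(1-vu')}\bigg).
\end{equation}
The same holds for each of the two components, so that $G=G^\vir+G^\perp$. The series $G^\vir$ is the \emph{vacuum block}. The series $G^\vir_{XX}$ and $G^\perp_{XX}$ have non-negative coefficients. Identities such as \eqref{eq:cov} and \eqref{eq:G} hold as formal power series, and then by analytic continuation once the vectors are known to have finite norm.

Suppose that $V$ has minimal weight $H<\infty$. All vectors of $V^\perp_H$ are primary, and we fix a unit vector $W\in V_H^\perp$ whose modes satisfy $W_n^*=W_{-n}$.

\begin{lem}\label{lem:sym}
The series $G_{XW}(1-y)$ is a Laurent polynomial in $y$, invariant under $y\mapsto1/y$. The series $(1-z)^{2H}G_{WW}(z)$ is a polynomial, invariant under $z\mapsto1-z$.
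\end{lem}

\begin{proof}
We use the symmetry of three-point functions, and the rationality, commutativity and associativity of vertex operators \cite{FHL}. These give $\Phi_W(u,v)=(u-v)^{2H}Y(W,u)Y(W,v)\Omega$, which is symmetric in $u$ and $v$, and
\[
G_{XW}(1-y_1/y_2)=(y_1-y_2)^{2H}\ip{X,Y(W,y_1)Y(W,y_2)X}.
\]
The right hand side is a symmetric Laurent polynomial. Now let $C(z)=\ip{W,Y(W,1)Y(W,z)W}$. The last formula gives $G_{WW}(z)=z^{2H}C(1-z)$, while \eqref{eq:G} with $v=v'=0$ gives $G_{WW}(z)=z^{2H}C(z)$.
\end{proof}

\subsection{Conformal field theories}

We list only those properties of a CFT that we shall use.

\begin{defn}\label{def:CFT}
A \emph{unitary CFT} has a countable spectrum of pairs $(h,\bar h)\in[0,\infty)^2$, and corresponding non-zero inner product spaces $\cH_{h,\bar h}$, such that:
\begin{enumerate}
\item $V=\bigoplus_h\cH_{h,0}$ is a unitary vertex operator algebra, and each $\bigoplus_h\cH_{h,\bar h}$ is a unitary $V$-module, graded by $L_0$.
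\item If $h$ is the left weight of a primary, then some unit primary $O$ of weights $(h,\bar h)$, for some $\bar h$, has a crossing symmetric four-point function. By this we mean a series
\[
\cG(z,\bar z)=\sum a_{s,\bar s}\,z^s\bar z^{\bar s},\qquad a_{s,\bar s}\ge0,
\]
indexed by the spectrum and convergent for independent $z,\bar z\in(0,1)$, such that $\sum_sa_{s,0}z^s=G_{OO}(z)$, and such that $z^{-2h}\bar z^{-2\bar h}\cG(z,\bar z)$ is invariant under $(z,\bar z)\mapsto(1-z,1-\bar z)$.
\end{enumerate}
\end{defn}

These properties follow from the usual axioms of the conformal bootstrap. One takes $O$ to be a Hermitian field which is primary for both Virasoro algebras, and $a_{s,\bar s}$ is the squared norm of the $\cH_{s,\bar s}$ component of the operator product $O\times O$.

\begin{defn}\label{def:CP}
A unit primary $O$ of weight $h$ in a unitary $V$-module is \emph{crossing positive} if $G_{OO}$ converges on $(0,1)$, and there is a positive measure $\nu$ on $[0,\infty)$ such that
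\begin{equation}\label{eq:CP}
\Big(\frac{1-z}z\Big)^{2h}G_{OO}(z)=\int(1-z)^s\,d\nu(s)\qquad(0<z<1).
\end{equation}
\end{defn}

\begin{lem}\label{lem:CP}
The primaries $O$ of Definition~\ref{def:CFT} are crossing positive, with $\nu$ supported on the closure of the set of left weights.
\end{lem}

\begin{proof}
By crossing symmetry, the left hand side of \eqref{eq:CP} is the limit as $\bar z\to0$ of $\sum a_{s,\bar s}\,\bar z^{2\bar h}(1-\bar z)^{\bar s-2\bar h}(1-z)^s$. Apply the continuity theorem for Laplace transforms of positive measures.
\end{proof}

\section{A heavy current excludes light primaries}\label{sec:main}

Let $V$ and $O$ be as in Theorem~\ref{thm:B}, and let $H$ and $W$ be as above. We write
\[
P=\sqrt H,\qquad Q=b+b^{-1}\ \text{ with }0<b<1,\qquad h=\alpha(Q-\alpha)\ \text{ with }0<\alpha<Q/4 .
\]
We study the limit $H\to\infty$. Constants $C$ and error terms may depend on the compact set in Theorem~\ref{thm:B}, and on auxiliary choices already made, but never otherwise on $V$ or $O$.

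By Lemma~\ref{lem:sym}, the function $F(\theta)=G_{OW}(1-e^{i\theta})$ satisfies
\begin{equation}\label{eq:Fsym}
F(\theta)=F(2\pi-\theta).
\end{equation}
Near $\theta=0$ it splits as $F^\vir+F^\perp$. The following two estimates are proved in Sections~\ref{sec:gmc} and~\ref{sec:slit}.

\begin{prop}\label{prop:vac}
The function $F^\vir$ continues analytically along $[0,2\pi)$. For fixed $\theta\in(0,2\pi)$ it is positive, and $F^\vir(\theta)=e^{-2\alpha\theta P+o(P)}$.
\end{prop}

\begin{prop}\label{prop:rest}
Let $\eta>0$. For every sufficiently small $\varepsilon>0$, and then for all sufficiently large $H$, we have $|F^\perp(\pi\pm\varepsilon)|\le e^{-(\pi Q/2-\eta)P}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\eta>0$ such that $2\pi\alpha<\pi Q/2-2\eta$ throughout our compact set, and take $\varepsilon$ from Proposition~\ref{prop:rest}. By \eqref{eq:Fsym},
\[
F^\vir(\pi-\varepsilon)=F^\vir(\pi+\varepsilon)+F^\perp(\pi+\varepsilon)-F^\perp(\pi-\varepsilon).
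\]
For large $H$, each of the three terms on the right is exponentially smaller than the term on the left. So $H$ is bounded.
\end{proof}

To obtain uniformity as $h\to0$, we show that a very light primary produces a heavier one.

\begin{lem}\label{lem:amplify}
Given a compact set $K\subset(25,\infty)$, there exist $h_1\in(0,\frac13)$ and $H_1$ with the following property. If $c\in K$, $H\ge H_1$, and $O$ is crossing positive of weight $0<h<h_1$, then $\nu\big((\frac32h,\frac12)\big)>0$.
\end{lem}

\begin{proof}
Consider a sequence with $h\to0$ and $H\to\infty$, and write $G=G_{OO}$. By Lemma~\ref{lem:fock}(a) below, $G^\vir=1+O(h^2)$, locally uniformly in the open unit disc. Fix $0<z_1<z_2<1$. The function \eqref{eq:CP} is non-increasing, so $G(z_2)\le(1+Ch)G(z_1)$. Also $G^\perp(z_1)\le(z_1/z_2)^HG^\perp(z_2)$. Together these give $G^\perp(z_2)=O(h)$, and then $G^\perp(z_1)=o(h)$. Thus $G=1+o(h)$ and $G'=o(h)$, locally uniformly in the disc.

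Put $1-z=e^{-t}$ in \eqref{eq:CP}, so that $\int e^{-st}d\nu=(e^t-1)^{-2h}G(1-e^{-t})$. From this formula and its derivative we get, for all $t>0$,
\[
\int e^{-st}d\nu(s)\to1,\qquad h^{-1}\!\int se^{-st}d\nu(s)\to2\sum_{n\ge0}e^{-nt}.
\]
By the continuity theorem, $\nu([0,\frac12))\to1$ and $h^{-1}\int_{[0,1/2)}s\,d\nu\to2$. So the restriction of $\nu$ to $[0,\frac12)$ is eventually not carried by $[0,\frac32h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $H_1\le H<\infty$. If $h<h_1$, then Lemmas~\ref{lem:CP} and~\ref{lem:amplify} produce a left weight in $(\frac32h,\frac12)$. Every state of left weight less than $1$ is primary, so we may repeat this until we reach a primary whose weight lies in $[h_1,\frac12)$. In all cases there is therefore a crossing positive primary with weight between $h_1$ and $\max(\frac12,\frac{c-1}{32}-\varepsilon)$. Theorem~\ref{thm:B} now bounds $H$.
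\end{proof}

\section{The vacuum block}

\subsection{Free field estimates}

Let $\cF=\bbC[t_1,t_2,\ldots]$, with $\deg t_n=n$. We view its elements as functions of $\phi(x)=\sum t_nx^n$. Set
\[
J(x)=\tfrac12\phi'(x)-\sum_{n\ge1}x^{-n-1}\partial_n,\qquad T(x)=-{:}J(x)^2{:}+QJ'(x),
\]
where $\partial_n=\partial/\partial t_n$. This is the Feigin--Fuchs representation of central charge $c$ and charge zero. With $\partial_0=0$, its non-negative modes are
\begin{equation}\label{eq:FF}
L_n=\sum_{j\ge1}jt_j\partial_{j+n}-\sum_{i+j=n}\partial_i\partial_j+(n+1)Q\,\partial_n.
\end{equation}
There is an embedding of Virasoro modules $\iota:V^\vir\to\cF$ with $\iota(\Omega)=1$. We recall two facts about it.

The first is the Coulomb gas formula \cite{DF}. Evaluation at
\[
\phi_{u,v}(x)=-2\beta\log(1-ux)-2(Q-\beta)\log(1-vx)
\]
inserts vertex operators of charges $\beta$ and $Q-\beta$ at $1/u$ and $1/v$. Both have weight $d=\beta(Q-\beta)$, and their charges add up to $Q$. So this functional obeys the Ward identities which characterise $\Phi^\vir$, and
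\begin{equation}\label{eq:coulomb}
\iota(a)(\phi_{u,v})=\ip{\Phi^\vir_{\bar d}(\bar u,\bar v),a}\qquad(a\in V^\vir).
\end{equation}

The second is the unitary realisation of \cite{BSM,CTW}. Give $\cF$ the inner product for which $\|1\|=1$ and $t_n^*=\frac2n\partial_n$. Then, for $|\zeta|=1$, the map
\[
a\ \longmapsto\ \Big(\phi\mapsto\iota(a)\big(\phi-2Q\log(1-\zeta x)\big)\Big)
\]
is an isometry $V^\vir\to\cF$. Indeed, the shift replaces $J'$ by $J'+2J/(x-\bar\zeta)$ in the formula for $T$. The new field is the transform of the old one under a M\"obius map sending $\infty$ to $\bar\zeta$, so it has the same rational vacuum correlation functions. Unlike the old one, it satisfies $T(x)^*=\bar x^{-4}T(1/\bar x)$.

This isometry sends vectors of weight at most $E$ to polynomials of degree at most $E$. On such polynomials, evaluation at $(t_n)$ has squared norm at most $s^{-E}\exp(\frac12\sum n|t_n|^2s^n)$, for any $s\in(0,1)$. Combining the two facts, we get for real $u$ and $v$:
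\begin{equation}\label{eq:fockbound}
\big\|\Phi^\vir_{\bar d}(u,v)_{\le E}\big\|^2\le s^{-E}\exp\Big(2\sum_{n\ge1}\frac{s^n}n\big|\beta u^n+(Q-\beta)v^n-Q\zeta^n\big|^2\Big).
\end{equation}

To $\theta\in(0,2\pi)$ we associate
\begin{equation}\label{eq:N}
r=\tan\frac\theta8,\qquad z_\theta=\Big(\frac{2r}{1+r^2}\Big)^2=\sin^2\frac\theta4,\qquad N(\theta)=(1-z_\theta)^{2H}\|\Phi_W(r,-r)\|^2,
\end{equation}
and we split $N=N^\vir+N^\perp$ as usual. By \eqref{eq:G} we have $\|\Phi_W(r,-r)\|^2=G_{WW}(z_\theta)$. So Lemma~\ref{lem:sym} says that $N(\theta)=N(2\pi-\theta)$.

\begin{lem}\label{lem:fock}
\textup{(a)} For $c$ and $h$ bounded, the coefficients of $G^\vir_{OO}$ are bounded by a fixed polynomial. As $h\to0$, we have $G^\vir_{OO}=1+O(h^2)$, locally uniformly in the open unit disc.

\textup{(b)} We have $N^\vir(\theta)\le CH^Ce^{-Q\theta P}$, locally uniformly in $\theta\in(0,2\pi)$.
\end{lem}

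\begin{proof}
(a) Take $(u,v)=(1,0)$ and $s=1-1/E$ in \eqref{eq:fockbound}. The result is at most $CE^C$, uniformly for $d$ in a bounded subset of $\bbC$. For $|u|<1$, the vector $\Phi_d^\vir(u,0)-\Omega$ is therefore a locally bounded holomorphic function of $d$. It vanishes at $d=0$, so its norm is $O(|d|)$.

(b) Take $\beta=Q/2+ip$, where $p=\sqrt{H-Q^2/4}=P+O(1/P)$, and take $(u,v,\zeta)=(r,-r,i)$. The absolute value in \eqref{eq:fockbound} equals $|2pr^n-(-1)^{(n-1)/2}Q|$ for odd $n$, and is at most $2Q$ for even $n$. The exponent is thus at most
\[
8p^2\operatorname{artanh}(sr^2)-8pQ\arctan(sr)-C\log(1-s).
\]
Note that $e^{8\operatorname{artanh}r^2}=(1-z_\theta)^{-2}$ and $8\arctan r=\theta$. For $E\ge H$ and $s=1-1/E$, we obtain
\[
\|\Phi^\vir_H(r,-r)_{\le E}\|^2\le CE^C(1-z_\theta)^{-2H}e^{-Q\theta P}.
\]
Replacing $r$ by $r(1+1/H)$ changes the right hand side by a bounded factor. By homogeneity, the weight $n$ component of $\Phi^\vir_H(r,-r)$ thus has squared norm at most $(1+1/H)^{-2n}$ times the above bound with $E=\max(n,H)$. Now sum over $n$.
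\end{proof}

\subsection{The vacuum block as a negative moment}\label{sec:gmc}

The formula used here is a Dotsenko--Fateev integral \cite{DF} with a negative number of screening charges. Such integrals were interpreted as moments of Gaussian multiplicative chaos by Ghosal, Remy, Sun and Sun \cite{GRSS}; see also \cite{BGKRX}. We give a direct proof of the case that we need.

Let $\mathsf X$ be the stationary Gaussian field on $\bbR$ with covariance $2\log_+(1/|x-y|)$. Let $\mathsf X_\epsilon$ be a smooth mollification, with covariance $\mathsf C_\epsilon(x-y)$. The function $x\mathsf C_\epsilon'(x)$ is uniformly bounded, and tends to $-2$ locally uniformly on $0<|x|<1$. Since $b<1$ and $2\alpha b<(1+b^2)/2<1$, the measures
\[
(x(1-x))^{-2\alpha b}\,e^{b\mathsf X_\epsilon(x)-b^2\mathsf C_\epsilon(0)/2}\,dx
\]
on $[0,1]$ converge in probability to a finite non-atomic random measure $\mu$. The mass of any subinterval has negative moments of all orders, bounded uniformly in $\epsilon$ and locally uniformly in $b$. For these facts see \cite[\S2]{RV}; the uniformity follows from Kahane's convexity inequality.

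Put $\sigma=-2\alpha/b$, $d\mu_\phi=e^{b\phi}d\mu$, $M_\phi=\mu_\phi([0,1])$, and
\[
Z(\phi)=e^{\alpha\phi(0)+\alpha\phi(1)}\,\bbE[M_\phi^\sigma]\big/\bbE[M_0^\sigma].
\]
This is holomorphic in a sup-norm neighbourhood of the real continuous functions $\phi$, and is unchanged by adding a constant to $\phi$. Its Taylor series at $0$ is an element of the graded completion of $\cF$.

\begin{lem}\label{lem:gmc}
We have $Z=\iota(\Phi_h^\vir(1,0))$.
\end{lem}

\begin{proof}
Let $\phi$ be a real polynomial, and let $w(x)=x^{n+1}-x$ with $n\ge1$. Let $m_\epsilon$ be the density of the regularised version of $\mu_\phi$. Then $\int_0^1(wm_\epsilon)'dx=0$. Multiply this by $(\int m_\epsilon)^{\sigma-1}$ and take expectations. Apply Gaussian integration by parts to the term containing $\mathsf X_\epsilon'$. As $\mathsf C_\epsilon'(0)=0$, this produces only a double integral, whose symmetrised kernel is $\frac12b^2(\sigma-1)(w(x)-w(y))\mathsf C_\epsilon'(x-y)$.

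All the resulting terms are bounded by a constant times $(\int m_\epsilon)^\sigma$, which is uniformly integrable. Since $\mu$ has no atoms, we may let $\epsilon\to0$, and obtain
\begin{multline*}
\bbE\Big[M_\phi^{\sigma-1}\int\Big(w'+bw\phi'-\frac{2\alpha bw}x-\frac{2\alpha bw}{x-1}\Big)d\mu_\phi\\
-b^2(\sigma-1)M_\phi^{\sigma-2}\iint\frac{w(x)-w(y)}{x-y}\,d\mu_\phi(x)\,d\mu_\phi(y)\Big]=0.
\end{multline*}
Now differentiate $Z$ using \eqref{eq:FF}, reading $\partial_0$ as the derivative along constant functions. Since $Qb-b^2=1$ and $Q\alpha-\alpha^2=h$, we find that $\big(L_n-L_0-h(w'(0)+w'(1))\big)Z$ equals the above expectation times $\sigma e^{\alpha\phi(0)+\alpha\phi(1)}/\bbE[M_0^\sigma]$. Hence
\[
L_nZ=(L_0+(n-1)h)Z\qquad(n\ge1).
\]

By \eqref{eq:ward}, the vector $\iota(\Phi^\vir_h(1,0))$ satisfies the same equations, and it has the same constant term. If the two differed, the lowest component of their difference would be a singular vector of positive degree in $\cF$. But $\cF$ has the character of the Verma module of weight $0$, so for $c>1$ its composition factors are $L(c,0)$ and $L(c,1)$. Such a singular vector would thus be a multiple of $t_1$, whereas $L_1t_1=2Q\neq0$.
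\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vac}]
Take $\beta=Q/2+ip$ as before, $u=1-e^{i\theta/2}$, and $v=1-e^{-i\theta/2}$. Then $(u-v)/(1-v)=1-e^{i\theta}$. Lemma~\ref{lem:gmc}, \eqref{eq:coulomb} and \eqref{eq:G} give $F^\vir(\theta)=Z(\phi_{u,v})$.

As $x$ runs through $[0,1]$, the point $1-ux$ moves along the chord from $1$ to $e^{i\theta/2}$. For $0\le\theta<2\pi$ this chord avoids the origin, which provides the analytic continuation. The function
\[
\phi_{u,v}(x)=4p\arg(1-ux)-2Q\log|1-ux|
\]
is real. Its second term is bounded, and its first term increases from $0$ to $2p\theta$. For $\eta>0$, choose an interval $I$ on which $4\arg(1-ux)\ge2\theta-\eta$. Then
\[
C^{-1}e^{bp(2\theta-\eta)}\mu(I)\le M_{\phi_{u,v}}\le Ce^{2bp\theta}M_0.
\]
The moments $\bbE[\mu(I)^\sigma]$ are uniformly bounded above, and $\bbE[M_0^\sigma]\ge(\bbE M_0)^\sigma$ is uniformly bounded below. As $\eta$ was arbitrary, $Z(\phi_{u,v})=e^{2\alpha p\theta+2b\sigma p\theta+o(p)}=e^{-2\alpha\theta P+o(P)}$.
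\end{proof}

\subsection{The crossed channel}

We shall need to know that the vacuum block stays under control as $z$ winds around $1$. The reason is the positivity which underlies Connes fusion (compare \cite{Wassermann}).

\begin{lem}\label{lem:wind}
The function $G^\vir_{OO}$ continues analytically to the universal cover of $\{0<|1-z|<\frac12\}$, where it is bounded by $C|1-z|^{-C}$.
\end{lem}

\begin{proof}
Let $I\subset S^1$ be the closed right half circle, and let $\gamma$ be a diffeomorphism supported in its interior. Fix a lift of $\gamma$ to the central extension, with trivial winding. Write $U_0(\gamma)$ and $U_h(\gamma)$ for its actions on the completions of $V^\vir$ and of the Virasoro module generated by $O$.

Conformal welding along $\gamma$ gives an injective holomorphic map $w:\bbC P^1\setminus I\to\bbC P^1$. Normalise it to fix $0$ and $\infty$, and to map the exterior of $\bbD$ into itself. For small $\tau>0$, both $f(x)=w(\tau x)$ and $g(x)=1/\overline{w(1/\bar x)}$ are univalent self-maps of $\bbD$. The product of $\gamma$ with the round annulus $\{\tau\le|x|\le1\}$ equals $A_g^\dagger\cup A_f$ in $\Ann$. Hence $U(\gamma)\tau^{L_0}=\chi\,R(g)^*R(f)$ in both representations, with the same scalar $\chi$.

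Let $\xi_\rho=e^{-\rho L_{-1}}O$. Using \eqref{eq:cov}, the identity $R(f)e^{uL_{-1}}O=f'(u)^he^{f(u)L_{-1}}O$, and analytic continuation in $\rho$, we deduce that for $a,a',\rho,\rho'\in(0,1)$,
\begin{align}
\ip{\Phi_h^\vir(a',-a),U_0(\gamma)\Omega}&=\chi\,D_w(1/a',-1/a)^h,\label{eq:m1}\\
\ip{\xi_{\rho'},U_h(\gamma)\xi_\rho}&=\chi\,(1-\rho\rho')^{-2h}D_w(-1/\rho',-\rho)^h.\label{eq:m2}
\end{align}
By continuity in $\gamma$, both formulas use the branch of $\log D_w$ on $(\bbC P^1\setminus I)^2$ which vanishes on the diagonal.

Let $\cM$ be the von Neumann algebra generated by these operators $U_0(\gamma)$, and let $\Delta$ be the modular operator of $(\cM,\Omega)$. By the Bisognano--Wichmann theorem \cite{GF}, $\Delta^{it}$ implements the M\"obius flow which preserves $I$. Inserting $\Delta^{it}$ in front of $U_0(\gamma)$ in \eqref{eq:m1} therefore moves the two arguments of $D_w$ by that flow. Continue analytically from $\Delta^{it}$ to $\Delta^{1/4}$. The arguments rotate about $\pm i$, away from $I$ and without meeting it, and end at their images under the quarter turn $x\mapsto\frac{1+x}{1-x}$. With $\rho=\frac{1-a}{1+a}$ and $\rho'=\frac{1-a'}{1+a'}$, comparison with \eqref{eq:m2} yields
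\begin{equation}\label{eq:m3}
\ip{\Phi_h^\vir(a',-a),\Delta^{1/4}U_0(\gamma)\Omega}=(1-\rho\rho')^{2h}\ip{\xi_{\rho'},U_h(\gamma)\xi_\rho}.
\end{equation}

Given $a_1,\ldots,a_n\in(0,1)$ and real numbers $e_1,\ldots,e_n$, consider the matrix of vectors
\[
\Xi_{ij}=e_ie_j(1-\rho_i\rho_j)^{-2h}\Phi_h^\vir(a_i,-a_j).
\]
If the $x_j$ are linear combinations of lifted diffeomorphisms, then \eqref{eq:m3} gives
\[
\sum_{i,j}\ip{\Xi_{ij},\Delta^{1/4}U_0(x_i)^*U_0(x_j)\Omega}=\Big\|\sum_je_jU_h(x_j)\xi_{\rho_j}\Big\|^2\ge0.
\]
By Kaplansky's density theorem, $\Xi$ pairs non-negatively with the natural cone of $M_n(\cM)$. That cone is self-dual \cite{Haagerup}, so $\Xi$ belongs to it. In particular, $\Xi$ pairs non-negatively with the corresponding matrix for $e_1=\cdots=e_n=1$. By \eqref{eq:G}, this says that $B(\rho\rho')$ is a positive semidefinite kernel on $(0,1)^2$, where
\[
B(y)=(1-y)^{-4h}\,G_{OO}^\vir\Big(\big(\tfrac{1-y}{1+y}\big)^2\Big).
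\]
By Widder's theorem \cite[Ch.~VI]{Widder}, $B(y)=\int_\bbR y^sd\varrho(s)$ for a positive measure $\varrho$. So $B$ extends to the universal cover of $0<|y|<1$, with $|B(y)|\le B(|y|)$. By Lemma~\ref{lem:fock}(a), $B(|y|)\le C|y|^{-C}$ for $|y|\le\frac12$. Finally, for $|1-z|<\frac12$, the number $y=(1-z)/(1+\sqrt z)^2$ satisfies $\frac15|1-z|\le|y|\le\frac12$.
\end{proof}

\section{The four-point function of the lightest current}

Next we show that the vacuum block dominates $N$, away from the crossing symmetric point. The final step is that of Hartman, Keller and Stoica \cite{HKS}. The monotonicity it requires comes from the energy inequalities implied by \eqref{eq:QEI}. Moving a cut in order to suppress high weights is also an ingredient of \cite{WY}.

\begin{prop}\label{prop:dom}
Fix $0<\varepsilon<1$. For large $H$ and all $x\in[\varepsilon,1]$, we have $N(\pi\pm x)\le2N^\vir(\pi-x)$.
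\end{prop}

\begin{proof}
We may assume that $N^\perp$ is not identically zero, in which case it is everywhere positive. Let $|\theta-\pi|\le1$, and $\Phi=\Phi_W^\perp(r,-r)$. Since $\Phi_W$ is symmetric, $\Phi$ has components of even weight only. So $\ip{\Phi,L_n\Phi}=0$ for odd $n$. For even $n\ge0$, equation \eqref{eq:ward} gives $L_n\Phi=r^n(L_0+2nH)\Phi$. By homogeneity and \eqref{eq:N},
\[
\frac{\ip{\Phi,L_0\Phi}}{\|\Phi\|^2}=\frac{8Hr^2}{1-r^4}+\Lambda,\qquad\text{where }\Lambda=\frac r2\,\partial_r\log N^\perp.
\]
Introduce the functions
\[
\omega_\theta(\varphi)=2\sum_{n\text{ odd}}r^{|n|}e^{in\varphi}=\frac{4r(1-r^2)\cos\varphi}{|1-r^2e^{2i\varphi}|^2},\qquad\varpi_\theta(\varphi)=\sum_{n\text{ even}}r^{|n|}e^{in\varphi}>0.
\]
One computes that
\begin{equation}\label{eq:omega}
\big[\,|\omega_\theta|\,\big]=\frac8\pi\arctan r=\frac\theta\pi,\qquad\omega_\theta^2=\sum_{n\text{ even}}r^{|n|}\Big(2|n|+\frac{8r^2}{1-r^4}\Big)e^{in\varphi}.
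\end{equation}
The expectation of $T(k)$ in the state $\Phi$ is therefore $H[k\omega_\theta^2]+\Lambda[k\varpi_\theta]$. Since $L_0\ge H$ on $V^\perp$, equation \eqref{eq:QEI} gives, for every smooth $k>0$,
\[
\Lambda\,[k\varpi_\theta]\ \ge\ H\big([1/k]^{-1}-[k\omega_\theta^2]\big)+c\,e(k).
\]

First take $k=(\omega_\theta^2+\eta^2)^{-1/2}$. The coefficient of $H$ is then at least $(\theta/\pi+\eta)^{-1}-\theta/\pi$. With $\eta$ small, we find $c_1>0$ such that
\[
\partial_\theta\log N^\perp\ge c_1H-C\qquad\text{on }[\pi-\varepsilon,\pi-\varepsilon/2].
\]
Next take $k$ concentrated near $\varphi=\pi/2$, where every $\omega_\theta$ vanishes. This makes $[k\omega_\theta^2]/[k\varpi_\theta]$ as small as we wish. So for every $\eta>0$,
\[
\partial_\theta\log N^\perp\ge-\eta H-C_\eta\qquad\text{on }[\pi-1,\pi+1].
\]
Take $\eta=c_1\varepsilon/8$ and integrate. For large $H$ we obtain $N^\perp(\pi-x)\le\frac12N^\perp(\pi+x)$. Hence
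\[
N(\pi+x)=N(\pi-x)\le N^\vir(\pi-x)+\tfrac12N(\pi+x).\qedhere
\]
\end{proof}

\section{Cutting along a slit}\label{sec:slit}

The map $\kappa(x)=x/(1-x^2)$ identifies the open unit disc with the complement in $\bbC P^1$ of a slit with endpoints $\pm i/2$. On the boundary it identifies the angles $\varphi$ and $\pi-\varphi$; we call this involution the \emph{fold}. Placing $O$ at the ends of the slit, we define $\psi\in\prod V_n$ by
\[
\ip{\psi,a}=\ip{\Phi_O(2i,-2i),R(\kappa)a}.
\]
We have $D_\kappa(r,-r)=(1-z_\theta)^{-1}$ and $\kappa(r)=\frac12\tan\frac\theta4$. So \eqref{eq:cov} and \eqref{eq:G} give
\begin{equation}\label{eq:Fslit}
F^\perp(\theta)=(1-z_\theta)^H\ip{\psi^\perp,\Phi_W(r,-r)},
\end{equation}
as power series in $r$. We shall estimate the two vectors separately.

\subsection{The slit vector}

Let $\Psi(q)=\sum_{n\ge H}\|\psi_n^\perp\|^2q^n$. Zamolodchikov's elliptic form of conformal blocks \cite{Zam}, in the interpretation of \cite[\S7]{MSZ}, is the following identity of power series:
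\begin{equation}\label{eq:pillow}
\Psi(q)=\prod_{n\ge1}(1-q^{2n})^{-c/2}\,\big(\vartheta_3(q)\vartheta_4(q)\big)^{8h}\,G^\perp_{OO}(\lambda(q)).
\end{equation}
Here $\vartheta_3(q)=\vartheta_4(-q)=\sum_{n\in\mathbb Z}q^{n^2}$, and $\lambda(q)=16q-128q^2+\cdots$ is the modular lambda function. The identity holds separately for each irreducible Virasoro submodule of $V$.\footnote{Folding both boundaries of the annulus $q^{L_0}$ produces a sphere with four marked points, of cross-ratio $\lambda(q)$. The Virasoro sewing identity \cite{Huang} and \eqref{eq:cov} then give \eqref{eq:pillow} with a prefactor $a_1(q)^ca_2(q)^h$, for universal series $a_1$ and $a_2$. These can be read off from the Heisenberg algebra. There $G_{OO}=(1-z)^{-2h}$, the vector $\psi$ is Gaussian, and $\sum\|\psi_n\|^2q^n=\vartheta_3^{16h}\prod(1-q^{2n})^{-1/2}$.}

The right hand side of \eqref{eq:pillow} is analytic along $[0,1)$. By Pringsheim's theorem, $\Psi$ converges for $|q|<1$. It follows that \eqref{eq:Fslit} holds for all $\theta\in(0,2\pi)$.

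The growth of $\Psi$ as $q\to1$ would allow its $n$th coefficient to be as large as $e^{C\sqrt n}$. The next proposition says that the first non-zero coefficients are much smaller than that.

\begin{prop}\label{prop:PL}
There is a constant $C_0$ such that, for every fixed $\tau>0$ and for $q=e^{-\pi^2/(\tau P)}$,
\[
\Psi(q)\le q^H\,e^{C_0\tau P+o(P)}.
\]
\end{prop}

\begin{proof}
Write $G=G_{OO}$. By \eqref{eq:CP} and Lemma~\ref{lem:fock}(a),
\[
G(\tfrac12)\le CG(\tfrac14)\le C+C2^{-H}G(\tfrac12).
\]
So $G(\frac12)\le C$ for large $H$. By \eqref{eq:CP} again, $G$ continues to the universal cover of $\{0<|1-z|<\frac12\}$, where $|G|\le C|1-z|^{-2h}$. With Lemma~\ref{lem:wind}, we get $|G^\perp|\le C|1-z|^{-C}$ there.

Put $q=e^{-\pi^2/t}$ with $\Re t\ge4$. Then $1-\lambda(q)=\lambda(e^{-t})$ has modulus less than $\frac12$, and comparable to $e^{-\Re t}$. Apply the modular transformations of the eta and theta functions to the prefactor in \eqref{eq:pillow}. We find $C_0>0$ such that
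\begin{equation}\label{eq:apriori}
|\Psi(q)|\le C_0|t|^{C_0}e^{C_0\Re t}\qquad(\Re t\ge4).
\end{equation}
The function $\Theta(t)=q^{-H}\Psi(q)/(C_0t^{C_0}e^{C_0t})$ is thus bounded and holomorphic on that half-plane, and satisfies $\log|\Theta(t)|\le\pi^2H\Re(1/t)$.

On the line $t=4+iy$, this gives $\log|\Theta|\le CP^2/y^2$. For $|y|\le\sqrt P$ we can do better. There $|q|\le q_0:=e^{-\pi^2/P}$, and $q^{-H}\Psi(q)$ is a power series with non-negative coefficients. So \eqref{eq:apriori} at $t=P$ gives
\[
|q^{-H}\Psi(q)|\le q_0^{-H}\Psi(q_0)\le e^{CP}.
\]
Altogether, $\int_\bbR\log_+|\Theta(4+iy)|\,dy\le CP^{3/2}$. The Poisson kernel of the half-plane at the point $\tau P$ is at most $1/(\pi(\tau P-4))$. Hence $\log|\Theta(\tau P)|\le C\sqrt P/\tau$ for large $P$, which implies the claim.
\end{proof}

\subsection{Thickening the slit}

The vector $\psi$ has infinite norm, so we must thicken the slit before applying the Cauchy--Schwarz inequality. The profile of the thickening will be a positive polynomial $k$ in $\cos2\varphi$, normalised by $[1/k]=1$. Let $\gamma$ be the analytic diffeomorphism with $\gamma'=1/k$ and $\gamma(0)=0$. It commutes with the fold. Constants in the next two lemmas may depend on $k$. We call a vector \emph{analytic} if it lies in the range of $e^{-\delta L_0}$ for some $\delta>0$.

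\begin{lem}\label{lem:fold}
If $\xi$ is analytic then so is $U(\gamma)\xi$, and $|\ip{\psi^\perp,\xi}|\le C|\ip{\psi^\perp,U(\gamma)\xi}|$.
\end{lem}

\begin{proof}
The vector field $L_n-(-1)^nL_{-n}$ is invariant under the fold. It is the pullback by $\kappa$ of a rational vector field which is regular away from $0$ and vanishes at $\pm i/2$. By \eqref{eq:ward} and the transformation law of the stress tensor, there are scalars $e_n$ such that
\begin{equation}\label{eq:foldward}
\ip{\psi,(L_n-(-1)^nL_{-n})a}=e_n\ip{\psi,a}\qquad(a\in V).
\end{equation}
The same then holds for $\psi^\perp$. Taking $a=\Omega$, and using $\ip{\psi,T(x)\Omega}=(c/2-16h)(1+x^2)^{-2}$, we see that $e_n=O(n)$.

Let $\gamma_s=(1-s)\,\mathrm{id}+s\gamma$ for $s\in[0,1]$. This path is generated by fold invariant analytic vector fields $v_s$. Given $\delta>0$, the product of $\gamma_s$ with the round annulus $e^{-\delta L_0}$ is thick, and has an analytic outer parametrisation. We may therefore split off a round collar on the outside, of a width $\delta'$ independent of $s$. The remaining annuli extend to a holomorphic family for complex $s$ near $[0,1]$. So $U(\gamma_s)e^{-\delta L_0}=e^{-\delta'L_0}A_s$, with uniformly bounded operators $A_s$.

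The components of $U(\gamma_s)\xi$ and of its derivative $iT(v_s)U(\gamma_s)\xi$ thus decay exponentially, uniformly in $s$, while those of $\psi^\perp$ grow subexponentially. So we may differentiate $\ip{\psi^\perp,U(\gamma_s)\xi}$ term by term. By \eqref{eq:foldward}, it solves a scalar linear differential equation whose coefficient is bounded in terms of $k$, $c$ and $h$.
\end{proof}

\begin{lem}\label{lem:thick}
For $|\theta-\pi|\le1$ and small $\delta>0$, there exists $\theta'=\theta+O(\delta)$ such that
\[
(1-z_\theta)^{2H}\big\|e^{\delta L_0}U(\gamma)\Phi_W(r,-r)\big\|^2\le C\exp\big(2\delta H[k\omega_\theta^2]+C\delta^2H\big)\,N(\theta').
\]
\end{lem}

\begin{proof}
View $k$ as a Laurent polynomial in $x=e^{i\varphi}$. By \eqref{eq:QEI}, the operator $U(\gamma)^*e^{-\delta L_0}U(\gamma)$ represents the annulus swept out by the unit circle in time $\delta$, under the flow of $-k(x)x\partial_x$. Let $f$ be the Riemann map onto the region inside that annulus, with $f(0)=0$ and $f'(0)>0$. The annulus is the product of $A_f$ with a diffeomorphism $\gamma_1$, so
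\[
U(\gamma)^*e^{-\delta L_0}U(\gamma)=\chi\,R(f)\,U(\gamma_1)
\]
for some scalar $\chi$. Both $f$ and $\gamma_1$ depend smoothly on $\delta$, by the Riemann mapping theorem in families (see \cite[\S3]{HT1}). The unit vector $\xi=U(\gamma)U(\gamma_1)^*\Omega$ therefore has bounded mean energy, and $|\chi|=\|e^{-\delta L_0}\xi\|$ is bounded below by Jensen's inequality.

The map $f$ is odd and real, and Hadamard's variational formula gives
\[
f(x)=x-\delta x\Big(k_0+2\sum_{n>0}k_nx^n\Big)+O(\delta^2).
\]
Let $r'=f^{-1}(r)=\tan(\theta'/8)$. By \eqref{eq:cov}, $\Phi_W(r,-r)=D_f(r',-r')^{-H}R(f)\Phi_W(r',-r')$. The quantity to be estimated thus equals $|\chi|^{-2}e^{HE}N(\theta')$, where
\[
E=-2\log D_f(r',-r')+2\log\frac{1-z_\theta}{1-z_{\theta'}}
\]
does not depend on $V$. Expanding in $\delta$, we get
\[
E=\delta\Big(8\sum_{n>0}nk_nr^n+\frac{16r^2}{1-r^4}\Big(k_0+2\sum_{n>0}k_nr^n\Big)\Big)+O(\delta^2).
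\]
By \eqref{eq:omega}, this is $2\delta[k\omega_\theta^2]+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rest}]
Fix $\tau>0$, a profile $k$, and $0<\varepsilon<\frac12$. Let $\theta=\pi\pm\varepsilon$ and $2\delta=\pi^2/(\tau P)$, so that $\delta^2H$ is bounded. By \eqref{eq:Fslit}, Lemma~\ref{lem:fold} and the Cauchy--Schwarz inequality,
\[
|F^\perp(\theta)|^2\le C\,\Psi(e^{-2\delta})\,(1-z_\theta)^{2H}\big\|e^{\delta L_0}U(\gamma)\Phi_W(r,-r)\big\|^2.
\]
Apply Proposition~\ref{prop:PL} and Lemma~\ref{lem:thick}. By Proposition~\ref{prop:dom} and Lemma~\ref{lem:fock}(b), we have $N(\theta')\le e^{-Q(\pi-\varepsilon)P+o(P)}$. Hence
\begin{equation}\label{eq:final}
\frac1P\log|F^\perp(\theta)|^2\le C_0\tau+\frac{\pi^2}\tau\big([k\omega_\theta^2]-1\big)-Q(\pi-\varepsilon)+o(1).
\end{equation}

First choose $\tau$ with $C_0\tau<\eta/2$. Next, for $\tilde k=(\omega_\pi^2+s^2)^{-1/2}$, equation \eqref{eq:omega} gives $[\tilde k\omega_\pi^2]\,[1/\tilde k]\le1+s$. This $\tilde k$ is a continuous function of $\cos2\varphi$. Taking $s$ small, approximating by a polynomial and normalising, we find a profile $k$ with $\frac{\pi^2}\tau([k\omega_\pi^2]-1)<\eta/2$. The same inequality holds at $\theta=\pi\pm\varepsilon$ for all small $\varepsilon$, and we may also assume $Q\varepsilon<\eta/2$. For large $H$, the right hand side of \eqref{eq:final} is then at most $-\pi Q+2\eta$.
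\end{proof}

\appendix

\section{Coupled minimal models}

Antunes and Behan \cite{AB1} perturb $N$ copies of the $m$th unitary minimal model by the fields $\sum_i\phi^i_{(1,3)}$ and $\sum_{i<j<k<l}\phi^i_{(1,2)}\phi^j_{(1,2)}\phi^k_{(1,2)}\phi^l_{(1,2)}$. In perturbation theory, they find fixed points at which both couplings are of order $1/m$.

As $m\to\infty$, the unperturbed chiral algebra tends to $A=L(1,0)^{\otimes N}$. A four-element subset $I\subset\{1,\ldots,N\}$ determines the $A$-module with factors $L(1,\frac14)$ at the positions in $I$, and $L(1,0)$ elsewhere. Let $\sigma_I$ be its lowest weight vector. The currents which remain conserved to first order lie in
\[
A^{\mathrm{cons}}=\big\{a\in A:\ \operatorname{Res}_x\,e^{xL_{-1}}Y(a,-x)\sigma_I=0\ \text{ for all }I\big\}.
\]
This contains the diagonal Virasoro algebra $A^\vir$, because each $\sigma_I$ is primary of weight one. For low spins, the reverse inclusion was tested by computer in \cite{AB1,AB2}. It has a short proof in general.

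\begin{prop}\label{prop:lift}
If $N\ge5$, then $A^{\mathrm{cons}}=A^\vir$.
\end{prop}

\begin{proof}
Embed $A$ in the Heisenberg algebra with currents $J_1,\ldots,J_N$, as the subalgebra generated by the $\frac12{:}J_i^2{:}$. Let $\beta\in\bbR^N$ have entries $1/\sqrt2$ on $I$ and zero elsewhere. The vector $e^\beta$ generates a copy of the module above, so any $a\in A^{\mathrm{cons}}$ is killed by the zero mode of $e^\beta$. As $|\beta|^2=2$, that mode is the raising operator of an $\mathfrak{sl}_2$ for which $a$ has weight zero. So $a$ is $\mathfrak{sl}_2$-invariant, and in particular fixed by the reflection in $\beta$.

The reflections for $I=\{1,2,3,4\}$ and $\{1,2,3,5\}$ generate a dense group of rotations of a plane, because $\arccos\frac34$ is not a rational multiple of $\pi$. The Lie algebra of the stabiliser of $a$ in $O(N)$ thus contains an element with non-zero $e_4\wedge e_5$ component. Since the stabiliser contains all sign changes, its Lie algebra contains $e_4\wedge e_5$. The same applies to all pairs of indices, so $a$ is $O(N)$-invariant.

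Let $\mathsf s$ be the part of $a$ of highest degree in the $J_i$ and their derivatives. The derivatives of the $u_i=J_i^2$ are algebraically independent, so the Poincar\'e--Birkhoff--Witt basis of $A$ shows that $\mathsf s$ is a polynomial in them. Write $\mathsf s$ as a differential polynomial in $u=\sum u_i$ and $u_2,\ldots,u_N$. Suppose that one of $u_2,\ldots,u_N$ occurs, and let $j$ be the highest order of derivative with which any of them does.

Regard $\mathsf s$ as a function of the jet at $0$ of a curve $J(x)$ in $\bbR^N$, with $J(0)\neq0$. Given $v\perp J(0)$, choose an antisymmetric matrix $M$ with $MJ(0)=v$, and vary the curve by $x^jMJ(x)/j!$. This leaves $u$ unchanged to first order, and changes $\mathsf s$ by
\[
2\sum_{i\ge2}J_i(0)\,v_i\,\partial\mathsf s/\partial u_i^{(j)}.
\]
This is an $O(N)$-invariant function of the jet and of $v$. It vanishes when $v$ is a multiple of $e_1$, and hence always. When $J_1(0)\neq0$ the components $v_2,\ldots,v_N$ are arbitrary, so all the $\partial\mathsf s/\partial u_i^{(j)}$ vanish. This is a contradiction.

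Thus $\mathsf s$ is a differential polynomial in $u$. Subtract from $a$ an element of $A^\vir$ with the same top part, and proceed by induction on the degree.
\end{proof}

Corollary~\ref{cor:limit} now gives the following. Its two hypotheses are predictions of conformal perturbation theory, and we do not prove them.

\begin{cor}
Let $N\ge26$. Suppose that:
\begin{enumerate}
\item for large $m$, the coupled fixed point is a unitary CFT, with central charge tending to $N$, and with a primary whose left weight tends to $\frac14$;
\item for each fixed $s$ and all $m\ge m_0(s)$, its space of currents of spin $s$ has dimension at most $\dim A^{\mathrm{cons}}_s$.
\end{enumerate}
Then, for all sufficiently large $m$, its chiral algebra is exactly the Virasoro algebra. In particular, the fixed point is irrational.
\end{cor}

\end{document}
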